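\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RV}{\mathrm{RV}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Regular variation of perpetuities \\ under Cram\'er's condition alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ solve $X \stackrel{\mathcal{D}}{=} AX+B$, where $A \geq 0$, $\E A^\kappa = 1$ and
$\log A$ is nonarithmetic. With no further assumption on $A$, we show that $\p\{|X|>x\}$ is
regularly varying with index $-\kappa$ if and only if the same is true for the expected number
of terms of the perpetuity series that exceed $x$ in modulus. We give an asymptotic formula for
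the two tails in this case, and show that the formula is always valid outside a set of
logarithmic density zero. If $\E |B|^\nu < \infty$ for some $\nu > \kappa$, then regular
variation is equivalent to $\p\{A>x\} = o(\p\{|X|>x\})$. A counterexample shows that no weaker
moment condition on $B$ allows such a criterion.
\end{abstract}

\section{Introduction and results}

We study the tails of the solution of
\begin{equation} \label{eq:perp}
X \stackrel{\mathcal{D}}{=} AX + B,
\end{equation}
where on the right $X$ is independent of the pair $(A,B)$. Our standing assumptions are
\begin{gather}
A \geq 0, \quad \E A^\kappa = 1 \text{ for some } \kappa > 0, \quad
\log A \text{ given } A \neq 0 \text{ is nonarithmetic}, \label{eq:A} \\
\E |B|^p < \infty \text{ for all } p \in (0,\kappa), \qquad
\p\{Ax+B = x\} < 1 \text{ for all } x \in \R. \label{eq:B}
\end{gather}
Let $(A_n,B_n)_{n \geq 1}$ be independent copies of $(A,B)$, and put $\Pi_0 = 1$,
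$\Pi_n = A_1 \cdots A_n$. Since $\E A^p < 1$ for $p \in (0,\kappa)$, the solution is
$X = \sum_{n \geq 1} \Pi_{n-1} B_n$, and $\E |X|^p < \infty$ for these $p$. Write
$\RV_{-\kappa}$ for the class of functions that are regularly varying with index $-\kappa$. We
ask when $\p\{|X|>x\}$ belongs to this class. The moment condition in (\ref{eq:B}) is necessary
for that, because $B = (AX+B) - AX$. Unspecified limits are taken as $x \to \infty$ or
$s \to \infty$.

If $\E |B|^\kappa < \infty$, then the constants
\[
c_\pm = \E [ (AX+B)_\pm^\kappa - (AX)_\pm^\kappa ]
\]
are finite. For $\kappa \leq 1$ this follows from subadditivity, and for $\kappa > 1$ from
H\"older's inequality. If in addition $\mu = \E A^\kappa \log A < \infty$, then the theorem of
Kesten \cite{Kesten}, Grincevi\v{c}ius \cite{Grinc} and Goldie \cite{Goldie} says that
$x^\kappa \p\{\pm X > x\} \to c_\pm/(\kappa \mu)$.

The case $\mu = \infty$, raised also by Iksanov \cite{Iksanov}, was treated by Kevei
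\cite{Kevei}. Define the probability measure and its renewal measure
\[
F_\kappa(C) = \E [A^\kappa; \log A \in C], \qquad U = \sum_{n \geq 0} F_\kappa^{*n}.
\]
Here $U((-\infty,s]) < \infty$ for all $s$, because $\sum_n \E \Pi_n^p < \infty$ for
$p \in (0,\kappa)$. Kevei assumes that $\E |B|^\nu < \infty$ for some $\nu > \kappa$, that
\begin{equation} \label{eq:rv}
\overline F_\kappa(s) = F_\kappa((s,\infty)) \text{ is regularly varying with index } -\alpha,
\quad \alpha \in (0,1], \quad \mu = \infty,
\end{equation}
and that the strong renewal theorem
\begin{equation} \label{eq:SRT}
m(s)\, U((s,s+h]) \to C_\alpha h \quad \text{for all } h > 0
\end{equation}
holds, where $m(s) = \int_0^s \overline F_\kappa(y) \dd y$ and
$C_\alpha = [\Gamma(\alpha)\Gamma(2-\alpha)]^{-1}$. For $\alpha > 1/2$ relation (\ref{eq:SRT})
is automatic. For $\alpha \leq 1/2$ it is equivalent to the condition of Caravenna and Doney
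\cite{CD}; see \cite[Appendix]{Kevei}. Kevei's conclusion is
\begin{equation} \label{eq:Kevei}
m(\log x)\, x^\kappa\, \p\{\pm X > x\} \to C_\alpha c_\pm / \kappa .
\end{equation}
For the maximum of a random walk the analogous result is due to Korshunov \cite{Kor}.

Heavier tails of $B$ have been studied as well. Regular variation with an index in
$(-\kappa,0)$ is covered by Grey \cite{Grey}. Damek and Ko{\l}odziejek \cite{DK} found the
asymptotics of $\p\{X>x\}$ when $\mu < \infty$, $\p\{B>x\} \in \RV_{-\kappa}$,
$\E B_+^\kappa = \infty$ and a mixed moment of $A$ and $B$ is finite. A necessary and sufficient
condition is known for a special class of perpetuities: Arista and Rivero \cite{AR} used a
factorization to prove that the exponential functional of a L\'evy process has a regularly
varying tail if and only if the exponential of its supremum has one.

We give such a condition for every pair satisfying (\ref{eq:A}) and (\ref{eq:B}). Put
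\[
\rho(x) = \sum_{n \geq 0} \p\{\Pi_n > x\} = \int_{(\log x,\infty)} e^{-\kappa y} U(\dd y),
\qquad
R_\pm(x) = \sum_{n \geq 1} \p\{\pm \Pi_{n-1} B_n > x\} = \E \rho(x/B_\pm),
\]
with $\rho(\infty) = 0$, and let $R = R_+ + R_-$. Set $\gamma_\pm = c_\pm - \E B_\pm^\kappa$ if
$\E |B|^\kappa < \infty$, and $\gamma_\pm = 0$ otherwise. A set $E \subset [1,\infty)$ has
logarithmic density one if $\int_{E \cap [1,x]} t^{-1} \dd t \sim \log x$.

\begin{theorem} \label{th:main}
Assume (\ref{eq:A}) and (\ref{eq:B}).

(a) The following are equivalent:
\begin{itemize}
\item[(i)] $\p\{|X|>x\} \in \RV_{-\kappa}$;
\item[(ii)] $R \in \RV_{-\kappa}$;
\item[(iii)] $\p\{|B|>x\} = o(R(x))$ and
$\lim_{L \to \infty} \limsup_{x \to \infty} \E[R(x/A); A > L]/R(x) = 0$.
\end{itemize}

(b) If these conditions hold, then $\p\{|X|>x\} \asymp R(x)$ and
\begin{equation} \label{eq:formula}
\p\{\pm X > x\} = R_\pm(x) + \gamma_\pm \rho(x) + o(R(x)).
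\end{equation}

(c) Whether or not they hold, there is a set $E$ of logarithmic density one such that, as
$x \to \infty$ in $E$, the relations in (b) are valid and
$\p\{|X|>\lambda x\}/\p\{|X|>x\} \to \lambda^{-\kappa}$ for all $\lambda > 0$.
\end{theorem}

In particular, (i) depends only on the marginal laws of $A$ and $|B|$. The joint law enters
(\ref{eq:formula}) only through $\gamma_\pm$. If $\E |B|^\kappa = \infty$, then
(\ref{eq:formula}) gives $\p\{|X|>x\} \sim R(x)$. Under the hypotheses of Goldie or of Kevei,
$\rho \in \RV_{-\kappa}$ and $R_\pm/\rho \to \E B_\pm^\kappa$ by dominated convergence, so
(\ref{eq:formula}) reduces to their theorems.

We shall see that (i) forces the tail of $X$ to be heavier than that of the input:
\begin{equation} \label{eq:onejump}
\p\{A \vee |B| > x\} = o(\p\{|X|>x\}).
\end{equation}
It is natural to ask whether this is also sufficient. The next two theorems settle the question.

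\begin{theorem} \label{th:jump}
Assume (\ref{eq:A}) and (\ref{eq:B}).

(a) If $\p\{A>x\} = o(\rho(x))$, then $\p\{|X|>x\} \in \RV_{-\kappa}$ if and only if
$\p\{|B|>x\} = o(R(x))$.

(b) Let $\E |B|^\nu < \infty$ for some $\nu > \kappa$. Then the three conditions
\[
\p\{|X|>x\} \in \RV_{-\kappa}, \qquad \p\{A>x\} = o(\p\{|X|>x\}), \qquad \p\{A>x\} = o(\rho(x))
\]
are equivalent. When they hold,
\begin{equation} \label{eq:U}
\frac{x^\kappa\, \p\{\pm X > x\}}{U((\log x, \log x + 1])} \to \frac{c_\pm}{\kappa}.
\end{equation}
In any case $c_+ + c_- > 0$, and (\ref{eq:U}) holds along a set of logarithmic density one.
\end{theorem}

\begin{theorem} \label{th:counter}
Let $\kappa > 0$, and let $w \geq 1$ be a nondecreasing function with $\log w(x) = o(\log x)$.
There are nonnegative $A$, $B$ satisfying (\ref{eq:A}), (\ref{eq:B}),
$\E B^\kappa w(B) < \infty$ and (\ref{eq:onejump}), for which $\p\{X>x\}$ is not regularly
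varying.
\end{theorem}

The condition $\p\{A>x\} = o(\rho(x))$ holds, for example, if $x^\kappa \p\{A>x\}$ is eventually
within constant factors of a nonincreasing function. Indeed, keeping only
$\Pi_{n-1} \in [1,L]$ in the sum for $\rho$ gives $\rho(x) \geq c\, \p\{A>x\} U([0,\log L])$ for
large $x$, with $c>0$ independent of $L$, and $U([0,\infty)) = \infty$. This covers
$\p\{A>x\} \sim c x^{-\kappa} (\log x)^{-1} (\log \log x)^{-2}$, where $\overline F_\kappa$ is
slowly varying.

In the setting of \cite{Kevei} we obtain the exact range of validity of (\ref{eq:Kevei}).

\begin{corollary} \label{cor:Kevei}
Assume (\ref{eq:A}), (\ref{eq:B}), (\ref{eq:rv}) and $\E |B|^\kappa < \infty$. Then
(\ref{eq:Kevei}) holds along a set of logarithmic density one. It holds without an exceptional
set if and only if (\ref{eq:SRT}) is satisfied and
\begin{equation} \label{eq:Bcond}
m(s) \int_1^{s/2} \frac{b(s-y)}{m(y)} \dd y \to 0, \quad \text{where }
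b(s) = e^{\kappa s} \p\{|B| > e^s\}.
\end{equation}
Condition (\ref{eq:Bcond}) follows from $\E |B|^\kappa m(\log_+ |B|) < \infty$.
\end{corollary}

Two limitations should be noted. The error in (\ref{eq:formula}) is relative to the sum of the
two tails, so the formula does not give the order of a tail that is negligible compared to the
other. Also, we do not treat the case $\E A^\kappa < 1$ of \cite{Kevei}.

We start from Goldie's telescoping identity, written with smooth test functions and split as in
\cite{DK}. In place of a key renewal theorem we identify limit points by Deny's theorem
\cite{Deny}, in the spirit of Feller's proof of the renewal theorem \cite[Chapter XI]{Feller}.
Ratio limits of renewal sequences, which are the discrete counterpart of $\rho \in
\RV_{-\kappa}$, were studied by Garsia, Orey and Rodemich \cite{GOR}. They need not exist; see
for instance \cite[Proposition 8.4]{Aaronson}. Theorem \ref{th:counter} is proved in the
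Appendix.

\section{Proofs}

Below $c$ and $C$ are positive constants that may change from line to line. Put
$H(x) = \p\{|X|>x\}$, $W = A \vee |B|$ and $W_n = A_n \vee |B_n|$. For
$\varphi: (0,\infty) \to [0,\infty)$ let
\[
T_L \varphi(x) = \E[\varphi(x/A); 0 < A \leq L], \qquad V_L \varphi(x) = \E[\varphi(x/A); A > L],
\]
and write $T = T_L + V_L$ and $D_L \varphi = \varphi - T_L \varphi$. These operators commute.
We call $\varphi$ \emph{excessive} if it is nonincreasing and $T\varphi \leq \varphi$. The
functions $\rho$, $R_\pm$ and $R$ are excessive, since
\begin{equation} \label{eq:ren}
\rho(x) = I(x<1) + T\rho(x), \qquad R_\pm(x) = \p\{\pm B > x\} + TR_\pm(x),
\end{equation}
where $I$ denotes the indicator. By Markov's inequality, for $p \in (0,\kappa)$
\begin{equation} \label{eq:Markov}
\rho(x) + R(x) \leq C_p x^{-p}, \quad x > 0.
\end{equation}
A sequence $x_n \to \infty$ is \emph{regular for} $\varphi$ if
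$\varphi(\lambda x_n)/\varphi(x_n) \to \lambda^{-\kappa}$ for all $\lambda > 0$. For monotone
$\varphi$ this convergence is locally uniform in $\lambda$.

\begin{lemma} \label{lem:back}
For each $q > \kappa$ there is $C_q$ such that
$\varphi(x/\lambda) \leq C_q \lambda^q \varphi(x)$ for every excessive $\varphi$, all $x > 0$
and all $\lambda \geq 1$. Moreover, $\rho \leq CR$ on $(0,\infty)$, and
$\rho(x) \geq c x^{-q}$ for $x \geq 1$.
\end{lemma}

\begin{proof}
There are $n$ and $\lambda_0 > 1$ with $\p\{\Pi_n \geq \lambda_0\} \geq \lambda_0^{-q}$.
Otherwise $(\E A^{q'})^n$ would be bounded in $n$ for $q' \in (\kappa,q)$, whereas
$\E A^{q'} > 1$ by strict convexity. Hence
$\varphi(x) \geq T^n \varphi(x) \geq \lambda_0^{-q} \varphi(x/\lambda_0)$, and iteration gives
the first claim. The other two follow from it, because $\rho(1/2) \geq 1$ and
$R(x) \geq \p\{|B|>\beta\} \rho(x/\beta)$, where $\p\{|B|>\beta\} > 0$ for small $\beta > 0$.
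\end{proof}

We use Deny's theorem \cite{Deny} in the following form. If $G$ is a finite nonarithmetic
measure on $\R$, then every nonnegative locally integrable a.e.~solution of $v = v * G$ is
a.e.~a nonnegative combination of the functions $e^{-\beta t}$ with
$\int e^{\beta y} G(\dd y) = 1$.

\begin{lemma} \label{lem:limit}
Let $\varphi$ be excessive, $x_n \to \infty$ and $a_n > 0$. Suppose that for some $p > 0$ we
have $\limsup_n \varphi(\lambda x_n)/a_n \leq C \lambda^{-p}$ for $\lambda \geq 1$, and that
$\lim_{L \to \infty} \limsup_n D_L \varphi(\lambda x_n)/a_n = 0$ for every $\lambda > 0$. Then
along a subsequence $\varphi(\lambda x_n)/a_n \to \theta \lambda^{-\kappa}$ for all
$\lambda > 0$, with some $\theta \geq 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:back} and Helly's theorem, along a subsequence $\varphi(\lambda x_n)/a_n$
converges to a finite nonincreasing function $v(\lambda)$ at its continuity points, and
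$v(\infty) = 0$. For almost every $\lambda$, the points $\lambda$ and $\lambda/A$ are
continuity points a.s.~on $\{A>0\}$. Dominated convergence then gives
$v(\lambda) - T_L v(\lambda) = \lim_n D_L \varphi(\lambda x_n)/a_n$. Letting $L \to \infty$ we
get $v = Tv$ a.e. The only positive root of $\E[A^\beta; A>0] = 1$ is $\kappa$, and a
nonpositive root cannot contribute because $v(\infty) = 0$. Thus Deny's theorem in the variable
$\log \lambda$, together with monotonicity, yields $v(\lambda) = \theta \lambda^{-\kappa}$.
\end{proof}

\begin{lemma} \label{lem:rv}
Let $\varphi > 0$ be excessive with $\varphi(x) = O(x^{-p})$ for some $p \in (0,\kappa)$, and
put $\varphi^*(x) = \sup_{\lambda \geq 1} \lambda^p \varphi(\lambda x)$. If
$\lim_{L \to \infty} \limsup_{x \to \infty} D_L \varphi(x)/\varphi^*(x) = 0$, then
$\varphi \in \RV_{-\kappa}$.
\end{lemma}

\begin{proof}
Call $x$ good if $\varphi^*(x) \leq 2\varphi(x)$. Since $x^p \varphi(x)$ is bounded at infinity,
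there are arbitrarily large good points. For good $x$ and fixed $\lambda > 0$, Lemma
\ref{lem:back} gives $\varphi^*(\lambda x) \leq C(\lambda) \varphi(x)$. So Lemma
\ref{lem:limit} applies, with $a_n = \varphi(x_n)$, to every sequence of good points
$x_n \to \infty$, and necessarily $\theta = 1$. Hence every such sequence is regular for
$\varphi$.

As $p < \kappa$, it follows that there is $x_0$ such that for good $x \geq x_0$
\[
e^p \varphi(x) \leq \varphi(x/e), \qquad
\lambda^p \varphi(\lambda x/e) \leq 2 \varphi(x/e) \quad \text{for } 1 \leq \lambda \leq e.
\]
For $\lambda \geq e$ we then have
$\lambda^p \varphi(\lambda x/e) \leq e^p \varphi^*(x) \leq 2\varphi(x/e)$. Thus $x/e$ is good
too. Descending from large good points, we find a good point in each interval $[y,ey]$ with
$y \geq x_0$. By local uniformity, every sequence tending to infinity is regular for $\varphi$.
\end{proof}

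Next we compare $X$ with $R$. Let $g: \R \to [0,1]$ be nondecreasing and Lipschitz, with $g = 0$
on $(-\infty,1/2]$ and $g = 1$ on $[2,\infty)$. Put
\[
\Phi(a,b) = \E[g(aX+b) - g(aX) - g(b)], \quad a \geq 0,\ b \in \R.
\]
This function is continuous, $|\Phi| \leq 2$ and $\Phi(0,b) = 0$. We have
\begin{equation} \label{eq:tele}
\E g(X/x) = \sum_{k \geq 1} \E g(\Pi_{k-1} B_k/x)
+ \sum_{k \geq 1} \E \Phi(\Pi_k/x, \Pi_{k-1} B_k/x).
\end{equation}
Indeed, if $X'$ is a copy of $X$ independent of all $(A_n,B_n)$, then by (\ref{eq:perp}) the two
$k$th terms add up to $\E g(\Pi_{k-1} X'/x) - \E g(\Pi_k X'/x)$, and $\Pi_k \to 0$ a.s.

If $z = a \vee |b| \leq 1/4$, then $g(b) = 0$, and $g(aX+b) = g(aX) = 0$ unless $z|X| > 1/4$.
So $|\Phi(a,b)| \leq C z H(1/(4z)) \leq C z^{1+p}$ for every $p \in (0,\kappa)$. Thus for some
$q > \kappa$
\begin{equation} \label{eq:Phi}
|\Phi(a,b)| \leq C \min\{1, (a \vee |b|)^q\}.
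\end{equation}
Let $Z_k = \Pi_{k-1} W_k$ and fix $q' \in (\kappa,q)$. Lemma \ref{lem:back} and a dyadic
decomposition give, for all $x > 0$ and $K \geq 1$,
\begin{equation} \label{eq:Z}
\sum_{k} \p\{Z_k > x\} \leq C R(x), \qquad
\sum_{k} \E[(Z_k/x)^q; Z_k \leq x/K] \leq C K^{q'-q} R(x).
\end{equation}
The same bounds hold with $\Pi_k$, $k \geq 0$, in place of $Z_k$.

By (\ref{eq:B}), $X$ is not constant. Hence there is $\eps_0 > 0$ such that
\begin{equation} \label{eq:anti}
\p\{|aX+b| > \eps_0 (a \vee |b|)\} \geq \eps_0 \quad \text{whenever } a \geq 0,\ (a,b) \neq (0,0).
\end{equation}
Otherwise compactness would give $(a,b) \neq (0,0)$ with $aX+b = 0$ a.s.

\begin{lemma} \label{lem:comp}
For all $x > 0$ we have $H(x) \leq C R(x)$ and $R(x) - R(2x) \leq C H(x/C)$.
\end{lemma}

\begin{proof}
For the first bound apply (\ref{eq:tele}), (\ref{eq:Phi}), (\ref{eq:Z}) and Lemma
\ref{lem:back} to $X$ and to $-X$.

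The second is a variant of the inequality of Grincevi\v{c}ius used in \cite{Goldie}. Stopping
$\Pi_n$ when it enters $(y,2y]$ shows that $\rho(y) - \rho(2y) \leq \rho(1/2)$ for all $y$.
Hence also $R(y) - R(2y) \leq \rho(1/2)$. Let $\tau = \inf\{n: \Pi_{n-1}|B_n| > x\}$. By the
strong Markov property
\[
R(x) - R(2x) \leq (1 + \rho(1/2))\, \p\{\tau < \infty\}.
\]
Put $X_n = \sum_{k \leq n} \Pi_{k-1} B_k$ and $\sigma = \inf\{n: |X_n| > x/2\}$, so that
$\sigma \leq \tau$. On $\{\sigma < \infty\}$ we have $X = X_\sigma + \Pi_\sigma X'$, where $X'$
is a copy of $X$ independent of the past. So (\ref{eq:anti}) yields
$H(\eps_0 x/2) \geq \eps_0 \p\{\sigma < \infty\} \geq \eps_0 \p\{\tau < \infty\}$.
\end{proof}

The next lemma takes the place of the implicit renewal theorem.

\begin{lemma} \label{lem:formula}
Let $(x_n)$ be regular for $R$. Every subsequence has a further subsequence along which, for all
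$\lambda > 0$,
\begin{equation} \label{eq:theta}
\frac{\rho(\lambda x_n)}{R(x_n)} \to \frac{\theta}{\lambda^{\kappa}}, \qquad
\frac{R_\pm(\lambda x_n)}{R(x_n)} \to \frac{\theta_\pm}{\lambda^{\kappa}}, \qquad
\frac{\p\{\pm X > \lambda x_n\}}{R(x_n)} \to \frac{\theta_\pm + \gamma_\pm \theta}{\lambda^{\kappa}} .
\end{equation}
Here $\theta_+ + \theta_- = 1$, $\theta_\pm \geq \theta\, \E B_\pm^\kappa$ (with
$0 \cdot \infty = 0$), and $1 + (\gamma_+ + \gamma_-)\theta \geq c$ for a constant $c > 0$ that
does not depend on the sequence.
\end{lemma}

\begin{proof}
By dominated convergence
\begin{equation} \label{eq:DL}
D_L R(\lambda x_n)/R(x_n) \to \lambda^{-\kappa}\, \E[A^\kappa; A > L],
\end{equation}
which tends to $0$ as $L \to \infty$. We have $D_L R_\pm \leq D_L R$ and
$V_L \rho \leq C V_L R \leq C D_L R$, and $D_L \rho = V_L \rho$ on $[1,\infty)$. So Lemma
\ref{lem:limit} gives the first two limits in (\ref{eq:theta}) along a subsequence, to which we
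pass. Fatou's lemma applied to $R_\pm(x_n) = \E \rho(x_n/B_\pm)$ gives
$\theta_\pm \geq \theta\, \E B_\pm^\kappa$. In particular, $\theta > 0$ implies
$\E |B|^\kappa < \infty$.

For the third limit it suffices to treat the right tail and $\lambda = 1$, since $(\lambda x_n)$
is regular for $R$ with the same $\theta$ and $\theta_\pm$. Put
$J(g) = \int_0^\infty g(t) \kappa t^{-\kappa-1} \dd t$, and take $x = x_n$ in (\ref{eq:tele}).
The first sum equals $\int R_+(t x_n) \dd g(t) = (\theta_+ J(g) + o(1)) R(x_n)$. We split the
second sum according to whether $W_k \leq L$ or $W_k > L$.

\emph{Terms with $W_k \leq L$.} They add up to $\sum_{k \geq 0} \E \Psi_L(\Pi_k/x_n)$, where
$\Psi_L(t) = \E[\Phi(tA,tB); W \leq L]$. The function $\Psi_L$ is continuous, bounded, and
$O(t^q)$ at $0$. The measures $R(x_n)^{-1} \sum_k \p\{\Pi_k/x_n \in \dd t\}$ converge weakly to
$\theta \kappa t^{-\kappa-1} \dd t$ on each interval $(\delta,\infty)$, $\delta > 0$, and
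(\ref{eq:Z}) controls the interval $(0,\delta]$. Divided by $R(x_n)$, these terms therefore
converge to $\theta \int_0^\infty \Psi_L(t) \kappa t^{-\kappa-1} \dd t$.

This limit tends to $\theta J(g) \gamma_+$ as $L \to \infty$. For $\theta = 0$ there is nothing
to prove. For $\theta > 0$ we have $\E W^\kappa < \infty$, and
$\int_0^\infty |\Phi(tA,tB)| t^{-\kappa-1} \dd t \leq C W^\kappa$ by (\ref{eq:Phi}). So
dominated convergence applies. The value of the limit follows from
$\int_0^\infty g(tz) \kappa t^{-\kappa-1} \dd t = J(g) z_+^\kappa$ and Fubini's theorem, which
is justified because $g$ is monotone and $\E|(AX+B)_+^\kappa - (AX)_+^\kappa| < \infty$.

\emph{Terms with $W_k > L$.} Fix $\eps > 0$. By (\ref{eq:Phi}) and (\ref{eq:Z}), the events
$Z_k \notin (x_n/K, Kx_n]$ contribute at most $C(K^{q'-q} R(x_n) + R(Kx_n))$. Choose $K$ so that
this is below $\eps R(x_n)$ for large $n$. The events
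$\{x_n/K < Z_k \leq Kx_n,\ \Pi_k \leq \delta x_n\}$ contribute at most
\[
C R(x_n/K) \sup\{|\Phi(a,b)| : a \leq \delta,\ |b| \leq K\}.
\]
Since $\Phi(0,b) = 0$, we can choose $\delta$ so that this too is below $\eps R(x_n)$ for large
$n$. In the remaining case $\Pi_k > \delta x_n$ and $A_k/W_k = \Pi_k/Z_k > \delta/K$, whence
$A_k > L' := \delta L/K$. The contribution is at most
$2 V_{L'} \rho(\delta x_n) \leq C D_{L'} R(\delta x_n)$. By (\ref{eq:DL}) this is below
$\eps R(x_n)$ for large $n$, once $L$ is large.

Altogether $\E g(X/x_n)/R(x_n) \to J(g)(\theta_+ + \gamma_+ \theta)$. Approximating $I(t>1)$
from above and below by such functions $g$, we obtain the third limit in (\ref{eq:theta}).
Finally, $H(x_n) \geq c [R(Cx_n) - R(2Cx_n)]$ by Lemma \ref{lem:comp}, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $D_L R(x) = \p\{|B|>x\} + V_L R(x)$, Lemma \ref{lem:rv} shows that (iii) implies (ii). By
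Lemma \ref{lem:formula}, (ii) implies (i) and part (b).

Assume (i). Since $\p\{|AX+B|>x, W \leq L\} \geq \p\{A|X| > x+L, W \leq L\}$, Fatou's lemma
gives
\[
\liminf_{x \to \infty} \frac{\p\{|AX+B|>x,\ W \leq L\}}{H(x)} \geq \E[A^\kappa; W \leq L].
\]
As $H(x) = \p\{|AX+B|>x\}$ and $\E A^\kappa = 1$, we get
\begin{equation} \label{eq:big}
\lim_{L \to \infty} \limsup_{x \to \infty} \frac{\p\{|AX+B|>x,\ W > L\}}{H(x)} = 0.
\end{equation}
By (\ref{eq:anti}), $\eps_0 \p\{W > x/\eps_0\} \leq \p\{|AX+B|>x, W > x/\eps_0\}$. Together
with (\ref{eq:big}) and (i) this proves (\ref{eq:onejump}). Next,
\[
V_L H(x) = \p\{A|X|>x, A>L\} \leq \p\{|AX+B|>x/2, W>L\} + \p\{|B|>x/2\},
\]
so $\lim_L \limsup_x V_L H(x)/H(x) = 0$. Lemma \ref{lem:comp} and Potter's bounds \cite{BGT}
give $R(y) \leq C \sum_{j \geq 0} H(2^j y/C) \leq C H(y)$ for $y \geq 1$. Using
(\ref{eq:Markov}) for $y < 1$, we obtain for $p \in (0,\kappa)$
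\[
V_L R(x) \leq C V_L H(x) + C\, \E[(A/x)^p; A > x].
\]
The last term is $o(H(x))$ by (\ref{eq:onejump}) and Karamata's theorem. Since $H \leq CR$,
condition (iii) follows.

For part (c), by Lemma \ref{lem:formula} it is enough to find a set $E$ of logarithmic density
one in which every sequence tending to infinity is regular for $R$. Put
$r(s) = e^{\kappa s} R(e^s)$ and $\ell_s(y) = \log r(s-y) - \log r(s)$. By Lemma \ref{lem:back}
and (\ref{eq:Markov}), $\log r$ is locally bounded and $\log r(s) = o(s)$. The inequality
$TR \leq R$ reads $\int e^{\ell_s(y)} F_\kappa(\dd y) \leq 1$. Hence for every $L$
\[
\Delta(s) := \int \min\{1,\ e^{\ell_s(y)} - 1 - \ell_s(y)\} F_\kappa(\dd y)
\leq 2 F_\kappa(\R \setminus [-L,L]) - \int_{[-L,L]} \ell_s(y) F_\kappa(\dd y).
\]
Uniformly in $|y| \leq L$ we have, as $S \to \infty$,
\[
\int_0^S \ell_s(y) \dd s = \int_{-y}^0 \log r(s) \dd s - \int_{S-y}^S \log r(s) \dd s = o(S).
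\]
As $L$ is arbitrary, $S^{-1} \int_0^S \Delta(s) \dd s \to 0$. Since $0 \leq \Delta \leq 1$, the
same holds for $\widetilde \Delta(s) = \int \Delta(s+t) e^{-|t|} \dd t$. Therefore
$\widetilde \Delta(s) \to 0$ along a set $E' \subset [0,\infty)$ of density one.

Let $s_n \to \infty$ in $E'$. By Lemma \ref{lem:back} and Helly's theorem, along a subsequence
$r(s_n+t)/r(s_n) \to v(t) \in (0,\infty)$ for all but countably many $t$, and
$e^{-\kappa t} v(t)$ is nonincreasing. Fatou's lemma shows that for $F_\kappa$-almost every $y$
we have $v(t-y) = v(t)$ for almost every $t$. The set of such $y$ is a closed subgroup of $\R$,
so it equals $\R$ by (\ref{eq:A}). Thus $v$ is a.e.~constant. By monotonicity the convergence
holds for every $t$, and $t = 0$ shows that the constant is $1$. So $E = \{e^s : s \in E'\}$ has
the required property.
\end{proof}

For Theorem \ref{th:jump} we need to show that if one large factor is negligible, then so is a
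large factor followed by an arbitrary product. Fix $p \in (0,\kappa)$, and put
$\omega(t) = t^p I(t>1)$ and
\[
\rho^\#(x) = \sum_{n \geq 0} \E \omega(\Pi_n/x)
= \rho(x) + p \int_1^\infty \lambda^{p-1} \rho(\lambda x) \dd \lambda .
\]
This function is finite and excessive.

\begin{lemma} \label{lem:record}
If $\p\{A>x\} = o(\rho(x))$, then for every $\eps > 0$ there is $L$ such that
$V_L \rho \leq \eps \rho^\#$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $K = \sum_{n \geq 1} n \E \Pi_{n-1}^p < \infty$ and $0 < \eta \leq 1/(2K)$. Choose $L$ such
that $\p\{A>t\} \leq \eta \rho(t)$ for $t \geq L$, and write $V = V_L$. Let
$M_j = \max_{i \leq j} A_i$, with $M_0 = -\infty$.

\emph{Step 1: a large factor is dominated by products of smaller ones.} Fix $y \geq L$ and put
$Q = \sup_{t \geq y} (t/y)^p \p\{A>t\} < \infty$. For $t \geq y$, conditioning on $\Pi_{n-1}$
gives $\p\{\Pi_n > t, A_n > y\} \leq Q (y/t)^p \E \Pi_{n-1}^p$. Hence
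\[
\p\{A>t\} \leq \eta \rho(t) \leq \eta \sum_{j \geq 0} \p\{\Pi_j > t, M_j \leq y\}
+ \eta K Q (y/t)^p .
\]
Multiplying by $(t/y)^p$ and taking the supremum over $t \geq y$, we get
\[
\p\{A>y\} \leq Q \leq 2\eta \sum_{j \geq 0} \E[\omega(\Pi_j/y); M_j \leq y].
\]
Consequently, for all $k > L$ and $x > 0$,
\begin{equation} \label{eq:replace}
\p\{A > x,\ L < A \leq k\} \leq 2\eta \sum_{j \geq 0} \E[\omega(\Pi_j/x); M_j < k].
\end{equation}
Indeed, the left side vanishes for $x \geq k$, and for $x < k$ we take $y = x \vee L$.

\emph{Step 2: three large factors.} Let $A', A'', A'''$ be further independent copies of $A$. By
symmetry
\[
V^3 \rho(x) \leq 3 \sum_{n \geq 0} \p\{A' A'' A''' \Pi_n > x,\ L < A' \leq A'' \wedge A'''\}.
\]
Condition on $A''$, $A'''$, $\Pi_n$ and apply (\ref{eq:replace}) with $k = A'' \wedge A'''$.
After relabelling the factors,
\[
V^3 \rho(x) \leq 6\eta \sum_{j \geq 0} \sum_{n \geq 0}
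\E[\omega(\Pi_{j+2+n}/x);\ M_j < A_{j+1} \wedge A_{j+2}].
\]
Among $A_1, \ldots, A_{j+2}$ at most one pair is strictly larger than all the others, and
$\Pi_{j+2+n}$ is a symmetric function of these variables. So the expectation is at most
$\binom{j+2}{2}^{-1} \E \omega(\Pi_{j+2+n}/x)$. Since $\sum_{j \geq 0} \binom{j+2}{2}^{-1} = 2$,
we obtain $V^3 \rho \leq 12 \eta \rho^\#$.

\emph{Step 3: from three factors to one.} Let $\rho_0(x) = I(x<1)$. Then
$V\rho_0(x) = \p\{A > x \vee L\} \leq \eta \rho(x)$, and
$V^2 \rho_0 \leq \eta V \rho \leq \eta \rho$. Let $i \in \{1,2\}$ and suppose that
$V^{i+1} \rho \leq \delta \rho^\#$ with $\delta \geq \eta$. By (\ref{eq:ren}),
\[
V^i \rho = V^i \rho_0 + V^{i+1} \rho + T_L V^i \rho \leq 2\delta \rho^\# + T_L V^i \rho .
\]
As $T_L \rho^\# \leq \rho^\#$ and $V^i \rho \leq V\rho$, iteration gives
$V^i \rho \leq 2j\delta \rho^\# + T_L^j V \rho$ for all $j \geq 0$. On the other hand, iterating
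$\rho \geq V\rho + T_L \rho$ gives $\sum_{j \geq 0} T_L^j V \rho \leq \rho \leq \rho^\#$.
Averaging over $0 \leq j < \lceil \delta^{-1/2} \rceil$, we find that
$V^i \rho \leq 2\sqrt{\delta}\, \rho^\#$. Using this for $i = 2$ and then for $i = 1$, we
conclude that $V\rho \leq 6 \eta^{1/4} \rho^\#$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jump}]
(a) Necessity is contained in Theorem \ref{th:main}. For sufficiency, define $R^*$ as in Lemma
\ref{lem:rv} with an exponent in $(p,\kappa)$. Since $R(x) = \E \rho(x/|B|)$, Lemma
\ref{lem:record} gives for large $L$
\[
V_L R(x) \leq \eps \Big( R(x) + p \int_1^\infty \lambda^{p-1} R(\lambda x) \dd \lambda \Big)
\leq C \eps R^*(x).
\]
If $\p\{|B|>x\} = o(R(x))$, then $R \in \RV_{-\kappa}$ by Lemma \ref{lem:rv}, and Theorem
\ref{th:main} applies.

(b) By Lemma \ref{lem:back},
\begin{equation} \label{eq:dom}
\rho(x/|B|) \leq C (1 \vee |B|)^\nu \rho(x),
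\end{equation}
so $R \asymp \rho$. The first condition implies the second by (\ref{eq:onejump}), and the second
implies the third since $H \leq CR$. The third implies the first by part (a), because
$\p\{|B|>x\} = O(x^{-\nu}) = o(R(x))$.

Let $(x_n)$ be regular for $R$. In Lemma \ref{lem:formula} we have $\theta > 0$, and
$\theta_\pm = \theta\, \E B_\pm^\kappa$ by (\ref{eq:dom}) and dominated convergence. Therefore
$\p\{\pm X > x_n\}/\rho(x_n) \to c_\pm$ and $c_+ + c_- > 0$. Also $(x_n)$ is regular for $\rho$,
and so for every $h > 0$
\begin{equation} \label{eq:Urho}
U((\log x_n, \log x_n + h]) = -x_n^\kappa \int_{(1,e^h]} \lambda^\kappa\, \dd_\lambda \rho(\lambda x_n)
\sim h \kappa x_n^\kappa \rho(x_n).
\end{equation}
This proves (\ref{eq:U}) along $(x_n)$. Under the three conditions every sequence tending to
infinity is regular for $R$. In general this is true for sequences in the set $E$ constructed
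above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Kevei}]
Under (\ref{eq:rv}) we have
\begin{equation} \label{eq:Erickson}
\liminf_{s \to \infty} m(s) U((s,s+h]) \geq C_\alpha h, \qquad
U((0,s]) \sim \frac{C_\alpha s}{\alpha m(s)}.
\end{equation}
For laws on $[0,\infty)$ this is due to Erickson \cite[Theorems 1, 2 and 5]{Erickson}. In
general $U = U_- * U_+$, where $U_+$ is the renewal measure of the ascending ladder heights and
$U_-$ is a measure on $(-\infty,0]$ with finite mass $d$; see \cite[Chapter XII]{Feller}. The
ladder height has tail $\int \overline F_\kappa(s-y) U_-(\dd y) \sim d\, \overline F_\kappa(s)$.
So (\ref{eq:Erickson}) follows from Erickson's results for $U_+$ by Fatou's lemma and dominated
convergence.

The function $b$ is integrable and $e^{-\kappa s} b(s)$ is monotone, so $b$ is directly Riemann
integrable. We have $r(s) = e^{\kappa s} R(e^s) = \int b(s-y) U(\dd y)$. Put
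$\beta = C_\alpha \int b = C_\alpha \E |B|^\kappa/\kappa$. Lower Riemann sums and
(\ref{eq:Erickson}) give $\liminf m(s) r(s) \geq \beta$. Every interval of length $S$ has
$U$-measure at most $U([-S,S])$, so by dominated convergence and Karamata's theorem
\[
\int_0^S r(s) \dd s \sim U((0,S]) \int b \sim \int_1^S \frac{\beta}{m(s)} \dd s .
\]
As in Garsia and Lamperti \cite{GL}, these two facts yield
$\int_1^S |r - \beta/m| = o(S/m(S))$. Hence $m(s) r(s) \to \beta$ along a set of density one.
The same argument applies to $\rho$, which corresponds to $B \equiv 1$. Thus
\begin{equation} \label{eq:two}
m(\log x) x^\kappa \rho(x) \to C_\alpha/\kappa, \qquad
m(\log x) x^\kappa R(x) \to C_\alpha \E |B|^\kappa/\kappa
\end{equation}
along a set of logarithmic density one, and the stated limits are the lower limits over all $x$.

Along a sequence that is regular for $R$ and satisfies (\ref{eq:two}), Lemma \ref{lem:formula}
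holds with $\theta\, \E |B|^\kappa = 1$. This forces $\theta_\pm = \theta\, \E B_\pm^\kappa$, and
so (\ref{eq:Kevei}) holds along the sequence and $c_+ + c_- > 0$. This proves the first
assertion. It also shows that (\ref{eq:two}) as $x \to \infty$ implies (\ref{eq:Kevei}).

Conversely, (\ref{eq:Kevei}) implies $H \in \RV_{-\kappa}$. By Theorem \ref{th:main} we then
have $R \asymp H$ and
\[
H(x) = (c_+ + c_-) \rho(x) + [R(x) - \E |B|^\kappa \rho(x)] + o(H(x)).
\]
The bracket is at least $-o(H(x))$ by Lemma \ref{lem:formula}. In view of the lower limit for
$\rho$, relation (\ref{eq:Kevei}) therefore forces (\ref{eq:two}) as $x \to \infty$.

The first relation in (\ref{eq:two}) is equivalent to (\ref{eq:SRT}), by (\ref{eq:Urho}) in one
direction and dominated convergence in the other. Under (\ref{eq:SRT}), direct Riemann
integrability gives $m(s) \int_{y > s/2} b(s-y) U(\dd y) \to \beta$. So the second relation in
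(\ref{eq:two}) means that
\[
m(s) \int_{y \leq s/2} b(s-y) U(\dd y) \to 0 .
\]
Note that $b(t+u) \leq e^{\kappa u} b(t)$ for $u \geq 0$. Both the last condition and
(\ref{eq:Bcond}) imply $m(s) b(s) \to 0$, which makes the range $y \leq y_0$ negligible in both
for any fixed $y_0$. For large $y$ we have $U((y,y+1]) \asymp 1/m(y)$, so comparison on unit
intervals shows that the two conditions are equivalent. Finally, if
$\E |B|^\kappa m(\log_+ |B|) < \infty$, then $\int_0^\infty b\, m < \infty$, and the expression
in (\ref{eq:Bcond}) is at most $C \int_{s/2}^\infty b\, m \to 0$.
\end{proof}

\section{Appendix}

\subsection{Functions with prescribed gradients}

The counterexample uses the fact that a small forcing term can build up a steep slope. A similar
effect for Hamilton--Jacobi equations was found by Khanin, Khmelev and Sobolevski\u{\i}
\cite{KKS}. We obtain it from the following lemma, an elementary case of convex integration
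\cite{Gromov}.

\begin{lemma} \label{lem:grad}
Let $\Omega \subset \R^2$ be open, and let $0$ and $\xi^*$ be joined by a path in $\Omega$.
There is $\phi \in C_c^\infty(\R^2)$ such that $\nabla \phi$ takes all its values in $\Omega$
and equals $\xi^*$ on a nonempty open set.
\end{lemma}

\begin{proof}
Fix a smooth $\chi: \R^2 \to [0,1]$ that is supported in the unit disc and equals $1$ near $0$.
Suppose that $\nabla \phi = \xi$ on the disc with centre $z_0$ and radius $\tau$. The function
$\phi(z) + \chi((z-z_0)/\tau) \langle \xi' - \xi, z - z_0 \rangle$ agrees with $\phi$ outside
this disc and has gradient $\xi'$ near $z_0$. On the disc its gradient is within
$(1 + \sup |\nabla \chi|)|\xi' - \xi|$ of $\xi$. Starting from $\phi = 0$, we follow the path in
finitely many sufficiently small steps.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{th:counter}]
We construct a nonarithmetic probability measure $F$ on $[1,\infty)$, with renewal measure $U$,
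and a function $\psi \geq 0$ on $[0,\infty)$, such that $f = \psi * U$ has the following
properties.
\begin{itemize}
\item[(P1)] $\int \psi(s) w(e^s) \dd s < \infty$ and $\psi(s) = o(f(s))$.
\item[(P2)] $F = F_1 + \sum_{j \geq 1} (p_j \delta_{k_j} + G_j)$, where $F_1$ has compact
support, the intervals $[k_j,k_j+1]$ are disjoint, and the $G_j$ live on disjoint bounded
intervals moving to infinity. Moreover $G_j \leq \eps_j U$ and
$p_j \leq \eps_j \inf_{[k_j,k_j+1]} f$ with $\eps_j \to 0$.
\item[(P3)] For some $t_j \to \infty$ we have $f(t_j+t)/f(t_j) \to e^t$ uniformly in
$t \in [0,2]$.
\end{itemize}
We first show that this suffices. Following \cite{Kevei2}, we take $AB = 0$. Let
$\p\{\log A \in \dd y\} = e^{-\kappa y} F(\dd y)$ for $y \in \R$, and let $A = 0$ with the
remaining probability. Let $B = 0$ on $\{A>0\}$, and let
$\p\{A = 0, \log B \in \dd s\} = c\, e^{-\kappa s} \psi(s) \dd s$, where $c$ makes the total mass
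equal to $\p\{A=0\}$. Then (\ref{eq:A}) and (\ref{eq:B}) hold, $F_\kappa = F$, and
$\E B^\kappa w(B) < \infty$. Only one term of the series for $X$ is nonzero, so
\[
\p\{X > e^s\} = R(e^s) = c \int_s^\infty e^{-\kappa t} f(t) \dd t .
\]
Now (P1), (P2) and $\rho \leq CR$ give (\ref{eq:onejump}). If $R$ were regularly varying, its
index would be $-\kappa$ by Lemma \ref{lem:back} and (\ref{eq:Markov}). Then
$[R(e^{s+1}) - R(e^{s+2})]/[R(e^s) - R(e^{s+1})]$ would tend to $e^{-\kappa}$. By (P3) it tends
to $e^{1-\kappa}$ along $s = t_j$.

Start with $F_1 = (\delta_1 + \delta_{\sqrt 2})/4$, $\psi_0 = I_{[0,1)}$ and $L_1 = 2$. Whatever
is added later, $f(s) \geq 4^{-s}$ for $s \geq 0$. At stage $j \geq 1$ we are given a measure
$F_j$ with defect $d_j = 1 - F_j(\R) \in (0,2^{-j}]$ and bounded functions
$\psi_0, \ldots, \psi_{j-1}$, all supported in $[0,L_j]$. We add an atom, a function $\psi_j$
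and a measure $G_j$.

\emph{The atom and $\psi_j$.} Choose $\sigma > 0$ with
$\Lambda = \int e^{\sigma u} F_j(\dd u) < 1$, and note that $\Lambda > 1 - d_j$. Then choose
$a > 0$ and $\eta > 0$ such that
\[
a \leq 2^{-j} 4^{-L_j}, \quad a \int_0^\infty e^{-\sigma s} w(e^s) \dd s \leq 2^{-j}, \quad
\eta \leq 2^{-j} a e^{-\sigma}, \quad \Lambda + \eta < 1 .
\]
For $\xi \in \R^2$ let $h(\xi) = \eta e^{-\xi_1} + \int e^{(\sigma - \xi_2)u} F_j(\dd u)$, and
let $\Omega = \{1 - d_j < h < 1\}$. The curve $\{h = h(0),\ 0 \leq \xi_2 \leq 1 + \sigma\}$ lies
in $\Omega$ and joins $0$ to a point $\xi^*$ with $\xi_2^* = 1 + \sigma$. Take $\phi$ from Lemma
\ref{lem:grad}. The range of $\nabla \phi$ is a compact subset of $\Omega$. It does not change
when $\phi$ is replaced by $t\phi(\cdot/t)$, while the second derivatives tend to $0$ uniformly
as $t \to \infty$. So we may assume that for all $(n,y) \in \R^2$
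\begin{equation} \label{eq:band}
1 - d_j < \eta e^{\phi(n-1,y) - \phi(n,y)}
+ \int e^{\sigma u + \phi(n,y-u) - \phi(n,y)} F_j(\dd u) < 1,
\end{equation}
and that $\nabla \phi = \xi^*$ on a closed axis-parallel square of side $2$. After a
translation, $\phi$ is supported in $(0,M)^2$ for some $M$.

Take $k = k_j > M + L_j$ and $p_j = \eta e^{-\sigma k}$. Let $F' = F_j + p_j \delta_k$, with
renewal measure $U'$. Since $\int e^{\sigma u} F'(\dd u) = \Lambda + \eta < 1$, we have
$\int e^{\sigma u} U'(\dd u) < \infty$. For an integer $N \geq 2$ define
\[
\tilde \phi(nk+y) = \phi(n-N,y), \quad n \in \Z,\ 0 \leq y < k, \qquad
f_j(s) = a e^{-\sigma s + \tilde \phi(s)} I(s \geq 0).
\]
The function $\tilde \phi$ vanishes outside $(Nk,L')$, where $L' = (N+M+1)k$, and it is bounded
uniformly in $N$. Also $(\psi_0 + \ldots + \psi_{j-1}) * U'(s) = o(e^{-\sigma s})$. So we can fix
$N$ so large that
\begin{equation} \label{eq:N}
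\int_{Nk}^\infty f_j(s) w(e^s) \dd s \leq 2^{-j}, \qquad
(\psi_0 + \ldots + \psi_{j-1}) * U' \leq 2^{-j} f_j \ \text{ on } [Nk,\infty).
\end{equation}
Put $\psi_j = (f_j - F' * f_j) I_{[0,L']}$. Because $k > M + L_j$, we have
$\tilde \phi(nk+y-u) = \phi(n-N,y-u)$ for $0 \leq y < k$ and $0 \leq u \leq L_j$. Hence for
$s = nk+y \geq k$ the ratio $F' * f_j(s)/f_j(s)$ is the middle term of (\ref{eq:band}) at
$(n-N,y)$. The ratio equals $\Lambda$ for $L_j \leq s < k$, and is at most $\Lambda$ for
$s < L_j$. Therefore
\begin{equation} \label{eq:psi}
0 \leq \psi_j \leq f_j, \qquad \psi_j \leq d_j f_j \ \text{ on } [L_j,\infty).
\end{equation}
Everything added to $F'$ from now on lives on $(L',\infty)$. So on $[0,L']$ we have $U = U'$ and
$\psi_j * U = f_j$.

\emph{The measure $G_j$.} Let $d = 1 - F'(\R) \in (0,d_j)$, so that $U'$ has mass $1/d$. Let
$U''$ be the restriction of $U'$ to a compact interval on which it has mass at least $1/(2d)$.
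Put $\eps = 4d^2$ and
\[
\Gamma_0 = \eps U'|_{(L',L'+1]}, \qquad \Gamma_{n+1} = \eps\, U'' * \Gamma_n * U'' .
\]
These measures have bounded supports and live on $(L',\infty)$. Their masses are positive and
nondecreasing. So there are $n \geq 0$ and $t \in (0,1]$ such that
$G_j = \Gamma_0 + \ldots + \Gamma_{n-1} + t \Gamma_n$ has mass $d/2$. Then
\[
G_j \leq \eps\, (U' + U' * G_j * U') \leq \eps U,
\]
since the two terms in the bracket count the paths of $F' + G_j$ with no step and with exactly
one step from $G_j$. Put $F_{j+1} = F' + G_j$, so that $d_{j+1} = d/2 \leq 2^{-j-1}$, and choose
$L_{j+1}$ beyond the support of $G_j$. This completes stage $j$.

\emph{Verification.} Let $F = \lim F_j$, which is a probability measure, and let
$\psi = \sum_{j \geq 0} \psi_j$. By the choice of $a$, (\ref{eq:N}) and (\ref{eq:psi}), we have
$\int \psi_j(s) w(e^s) \dd s \leq 2^{1-j}$ for $j \geq 1$. For $i > j$ and
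$0 \leq s \leq L_{j+1}$,
\begin{equation} \label{eq:later}
\psi_i(s) \leq \psi_i * U(s) = f_i(s) \leq 2^{-i} 4^{-L_i} \leq 2^{-i} f(s).
\end{equation}
With (\ref{eq:psi}) this gives $\psi \leq (d_j + 2^{-j}) f$ on $(L_j,L_{j+1}]$, which proves
(P1). On $[k_j,k_j+1]$ we have $f(s) \geq a e^{-\sigma s} \geq 2^j p_j$, and
$G_j \leq 4^{1-j} U$, which proves (P2). Finally, (\ref{eq:N}) and (\ref{eq:later}) give
\[
f_j \leq f \leq (1 + 2^{-j}) f_j + 2^{-j} f \quad \text{on } [Nk,L'].
\]
The square on which $\nabla \phi = \xi^*$ contains a vertical segment of length $2$ with integer
first coordinate. It corresponds to an interval $[t_j,t_j+2] \subset [Nk,L']$ on which
$\log f_j$ has slope $\xi_2^* - \sigma = 1$. This proves (P3).
\end{proof}

\end{document}
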